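\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\N{\mathbb N}
\def\X{\mathcal X}
\def\Y{\mathcal Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Menger's Theorem in bidirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowler, Ghorbani, Gut, Jacobs and Reich showed that Menger's Theorem, in a strong form with prescribed startvertices, holds in a bidirected graph whenever the set of sources is clean.
We give a short and self-contained proof of their theorem.
It consists of a single induction on the number of vertices, whose only tool is the symmetric difference of two maximum matchings.
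\end{abstract}

\maketitle

\section{Introduction}

By Menger's Theorem~\cite{Menger}, a directed graph with vertex sets $X$ and $Y$ contains either $k+1$ disjoint $X$--$Y$ paths or $k$ vertices meeting all such paths.
B\"ohme, G\"oring and Harant~\cite{BGH} proved a stronger form in which the $k+1$ paths retain the startvertices of any $k$ given disjoint $X$--$Y$ paths.

In a bidirected graph, every edge carries a sign at each of its ends, and a path has to change sign at each internal vertex.
Bowler, Ghorbani, Gut, Jacobs and Reich~\cite{BGGJR} showed that Menger's Theorem fails in this setting.
They also showed that even its strong form is restored if the set $\X$ of signed sources is `clean', meaning that no nontrivial path has both its ends in~$\X$:

\begin{theorem}[{\cite[Theorem~1.2]{BGGJR}}]\label{thm:main}
Let $B$ be a bidirected graph with sets $\X$ and $\Y$ of signed vertices, where $\X$ is clean.
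Given vertex-disjoint $\X$--$\Y$ paths $P_1,\dots,P_k$ with startvertices $v_1,\dots,v_k$, exactly one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item\label{it:sep} Some set of $k$ vertices of $B$ meets every $\X$--$\Y$ path.
\item\label{it:paths} $B$ contains $k+1$ vertex-disjoint $\X$--$\Y$ paths whose startvertices include $v_1,\dots,v_k$.
\end{enumerate}
\end{theorem}

The original proof develops a theory of `appendages' of paths, uses it to establish an edge-version, and derives Theorem~\ref{thm:main} from that.
Abrishami, Bowler, Jo\'o, Reich and Tao~\cite{ABJRT} gave a second proof by means of a structure theorem, which reduces the problem to Menger's Theorem in directed graphs.
The shortest argument we know of is due to Ghorbani, Nickel and Reich~\cite{GNR}.
It treats the min-max form, without prescribed startvertices, and rests on linear programming duality and integrality theorems for $k$-regular matrices; its integrality step, however, fails as stated (see Section~\ref{sec:counter}).

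In this paper we prove Theorem~\ref{thm:main} in full without an edge-version, a structure theorem or any other min-max theorem.
After splitting vertices, the paths starting in $\X$ become alternating paths with respect to a matching, and cleanness says that this matching is maximum.
We then delete a target vertex together with its partner in the matching.
Either this lowers the number of disjoint paths, and we put the deleted pair into the separator, or we can make all neighbours of the pair into targets without raising that number.
In both cases induction applies.
Cleanness concerns only the sources, so it survives these steps for free, and we never have to extract a path from a walk.

The ingredients of this argument are classical.
Our auxiliary graph is a variant of the one used by Kriesell~\cite{Kriesell} and Nickel~\cite{Nickel} for packing $X$-paths; see also \cite[Sections~6 and~7]{BGGJR}.
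The two lemmas in Section~\ref{sec:exchange} are Berge's symmetric difference argument~\cite{Berge} and the exchange property of the dual of the matching matroid of Edmonds and Fulkerson~\cite{EF}.
Replacing deleted terminals by their neighbours is an idea from~\cite{BGH}.
Deleting a vertex that lowers the optimum, and exchanging the two ends of an edge, are familiar from short proofs of the theorems of K\H{o}nig and Tutte~\cite{Rizzi,Sebo}.
Our contribution is the induction in Section~\ref{sec:alternating} that combines them.

\textbf{Structure of the paper:}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:counter} comments on~\cite{GNR} and is not used afterwards.
We prove the exchange lemma in Section~\ref{sec:exchange}, carry out the induction in Section~\ref{sec:alternating}, and translate the result into Theorem~\ref{thm:main} in Section~\ref{sec:vertex}.
Section~\ref{sec:algorithm} notes that the proof is algorithmic.

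\section{Preliminaries}\label{sec:prelim}

All graphs are finite and loopless, and they may have parallel edges.
We let $\N=\{0,1,2,\dots\}$, and `disjoint' always means vertex-disjoint.

\subsection{Paths in Bidirected Graphs}

Our terminology is that of~\cite{BGGJR}.
A \emph{bidirected graph} $B$ is a graph together with a \emph{sign} $\sigma(v,e)\in\{+,-\}$ for each edge $e$ and each end $v$ of $e$.
A \emph{signed vertex} is an element of $V(B)\times\{+,-\}$, and $V(\X)$ denotes the set of vertices that occur in a set $\X$ of signed vertices.

A \emph{path} in $B$ is a path $w_0e_1w_1\dots e_\ell w_\ell$ of the underlying graph with $\sigma(w_i,e_i)\neq\sigma(w_i,e_{i+1})$ for $0<i<\ell$.
It is \emph{trivial} if $\ell=0$.
A nontrivial path \emph{starts in} $\X$ if $(w_0,\sigma(w_0,e_1))\in\X$, and it \emph{ends in} $\Y$ if $(w_\ell,\sigma(w_\ell,e_\ell))\in\Y$.
The set $\X$ is \emph{clean} if no nontrivial path both starts and ends in $\X$.

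A single vertex $v$ is an \emph{$\X$--$\Y$ path} if $(v,\alpha)\in\X$ and $(v,-\alpha)\in\Y$ for some sign $\alpha$.
A nontrivial path is an \emph{$\X$--$\Y$ path} if it starts in $\X$, ends in $\Y$, has no internal vertex in $V(\X)\cup V(\Y)$, and neither of its ends is a trivial $\X$--$\Y$ path.

\subsection{Matchings and Alternating Paths}

Let $M$ be a matching in an undirected graph $H$.
We write $U(M)$ for the set of vertices \emph{missed} by $M$, that is, incident with no edge of $M$.
A path is \emph{alternating} if its edges lie alternately outside and inside $M$, and a nontrivial alternating path is \emph{augmenting} if both its ends lie in $U(M)$.
Recall that $M$ is maximum if and only if it has no augmenting path~\cite{Berge}.

\begin{definition}
An \emph{$M$-route} is an alternating path of even length, possibly trivial, that starts in $U(M)$.
The \emph{cells} of $M$ are the sets $\{x\}$ with $x\in U(M)$ and the sets $\{s,t\}$ of ends of an edge of $M$.
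\end{definition}

The cells partition $V(H)$.
The vertex set of a route is a union of cells, and its startvertex is its only vertex in $U(M)$.
Given disjoint $M$-routes with startvertex set $A$ and endvertex set $Z$, we can \emph{flip} them, that is, take the symmetric difference of $M$ with their edges.
The result is a matching of size $|M|$ whose set of missed vertices is $(U(M)\setminus A)\cup Z$.

\section{Counterexample for a weaker assumption}\label{sec:counter}

The arXiv version of~\cite{GNR} states in its Corollary~3 that, for sets $X$ and $Y$ of unsigned vertices, Menger's Theorem holds whenever every nontrivial $X$--$X$ path meets every nontrivial $Y$--$Y$ path.
This weakening of cleanness is not sufficient:

\begin{proposition}
There is a bidirected graph with disjoint vertex sets $X$ and $Y$ such that any two nontrivial paths with ends in $X\cup Y$ meet, but no single vertex meets all $X$--$Y$ paths.
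\end{proposition}
\begin{proof}
Take a triangle $a_1a_2a_3$ in which all signs are $+$, and attach to each $a_i$ two leaves $x_i\in X$ and $y_i\in Y$ by edges with sign $-$ at $a_i$.
Every nontrivial path between leaves contains two vertices of the triangle, so any two such paths meet.
No vertex lies on all three paths $x_ia_ia_{i+1}y_{i+1}$, where indices are taken modulo~$3$.
\end{proof}

Giving these three paths weight $\frac12$ yields a solution of value $\frac32$ to the primal linear program of~\cite{GNR}, whose integral optimum is $1$.
Cleanness does not make that program integral either.
Indeed, join vertices $x$ and $y$ to a vertex $a$ by edges with sign $+$ at $a$, and join $a$ to a vertex $b$ by two edges with sign $-$ at $a$ and opposite signs at $b$.
For $X=\{x\}$ and $Y=\{y\}$ the integral optimum is $0$, while the walk $xabay$ can carry weight $\frac12$.

\section{Exchanging missed vertices}\label{sec:exchange}

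This section provides the two standard facts about maximum matchings on which our proof rests.

\begin{lemma}\label{lem:link}
For any two maximum matchings $L$ and $N$ of a graph $H$, there are disjoint $L$-routes whose set of startvertices is $U(L)$ and whose set of endvertices is $U(N)$.
\end{lemma}
\begin{proof}
Consider the graph $(V(H),L\mathbin{\triangle}N)$.
The vertices missed by both matchings are isolated in it, and we take them as trivial routes.
The vertices missed by exactly one of the matchings are its vertices of degree one.
As no degree exceeds two, they are joined in pairs by components that are paths alternating between $L$ and $N$.
Such a path has even length, since otherwise it would be augmenting for $L$ or for $N$.
It is therefore an $L$-route from $U(L)$ to $U(N)$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $L$ and $N$ be maximum matchings of a graph $H$, and let $Z\subseteq U(L)$ and $Z'\subseteq U(N)$ satisfy $|Z|<|Z'|$.
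Then there are vertices $a\in U(L)\setminus Z$ and $u\in Z'\setminus Z$, possibly equal, and a maximum matching $L'$ with $U(L')=(U(L)\setminus\{a\})\cup\{u\}$.
In particular, $L'$ misses $Z\cup\{u\}$.
\end{lemma}
\begin{proof}
Since $|Z|<|Z'|$, one of the routes from Lemma~\ref{lem:link} starts in a vertex $a\notin Z$ and ends in a vertex $u\in Z'$.
As $a$ is the only vertex of this route in $U(L)$, we have $u\notin Z$.
Flip this route.
\end{proof}

\section{Menger's Theorem for alternating paths}\label{sec:alternating}

We now come to the heart of the proof, which is the construction of the separator.

\begin{theorem}\label{thm:alternating}
Let $M$ be a maximum matching of a graph $H$, let $T\subseteq V(H)$ and let $k\in\N$.
If every maximum matching of $H$ misses at most $k$ vertices of $T$, then there is a set of at most $k$ cells of $M$ such that every $M$-route ending in $T$ meets one of them.
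\end{theorem}
\begin{proof}
We use induction on $|V(H)|$.
We may assume that some $M$-route ends in a vertex $t\in T$, as otherwise no cells are needed.
Flipping it gives a maximum matching $K$ that misses~$t$; in particular, $k\geq1$.

Let $c$ be the cell containing $t$, and set $H':=H-c$ and $M':=M\cap E(H')$.
Then $M'$ is a maximum matching of $H'$, since a larger one could be extended by the edge of $M$ in $c$, if there is one, to a matching of $H$ larger than $M$.
The cells of $M'$ are the cells of $M$ other than $c$, and the $M'$-routes in $H'$ are the $M$-routes that avoid $c$.

\smallskip
\noindent\textbf{Case 1: Every maximum matching of $H'$ misses at most $k-1$ vertices of $T\setminus c$.}
Apply the induction hypothesis to $H'$, $M'$, $T\setminus c$ and $k-1$, and add $c$ to the resulting cells.

\smallskip
\noindent\textbf{Case 2: Some maximum matching $L$ of $H'$ misses a set $Z$ of $k$ vertices of $T\setminus c$.}
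If $c=\{t\}$, then $L$ is a maximum matching of $H$ missing $Z\cup\{t\}$, contrary to our assumption.
So $c=\{s,t\}$ consists of the ends of an edge $e\in M$, and $|M'|=|M|-1$.
Let
\[
T':=\{v\in V(H') : v\in T\text{ or $v$ has a neighbour in $c$}\}.
\]
Every $M$-route ending in $T$ has an initial segment that is an $M'$-route ending in $T'$.
Indeed, if it meets $c$, then it first enters $c$ along an edge outside $M$, and we take the part before that edge; otherwise we take the whole route.
By the induction hypothesis for $H'$, $M'$, $T'$ and $k$, it thus suffices to show that every maximum matching of $H'$ misses at most $k$ vertices of $T'$.

Suppose that one of them misses $k+1$ vertices of $T'$.
Applying Lemma~\ref{lem:exchange} in $H'$ to $L$ and this matching, we find a maximum matching $L'$ of $H'$ that misses $Z$ and a further vertex $u\in T'\setminus Z$.
We have $u\notin T$, since otherwise the maximum matching $L'\cup\{e\}$ of $H$ would miss $k+1$ vertices of $T$.
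Hence some edge $f$ joins $u$ to a vertex of $c$.
Now $L'':=L'\cup\{f\}$ is a maximum matching of $H$ that misses $Z$ and the other vertex of $c$.
By our assumption on $T$, this other vertex is not $t$, so it is $s$.

Finally, apply Lemma~\ref{lem:exchange} in $H$ to $L''$ and $K$ with the sets $\emptyset$ and $\{t\}$.
This yields a maximum matching whose set of missed vertices is $(U(L'')\setminus\{a\})\cup\{t\}$ for some vertex $a$.
A maximum matching cannot miss both ends of $e$, so $a=s$.
But then this matching misses the $k+1$ vertices of $Z\cup\{t\}\subseteq T$, a contradiction.
\end{proof}

\section{Menger's Theorem for vertex-disjoint paths}\label{sec:vertex}

It remains to translate.
Let $B$, $\X$ and $\Y$ be as in Theorem~\ref{thm:main}.
Put $X:=V(\X)$ and $Y:=V(\Y)\setminus X$, and let $W\subseteq X$ be the set of vertices that are trivial $\X$--$\Y$ paths.

We construct an undirected graph $H$.
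Its vertices are those of $X$ together with two vertices $v^+$ and $v^-$ for each $v\in V(B)\setminus X$.
Each such pair is joined by an edge, and these edges form a matching $M$.
For a signed vertex $(v,\alpha)$ we set
\[
p(v,\alpha):=
\begin{cases}
v & \text{if } v\in X\setminus W \text{ and } (v,\alpha)\in\X,\\
v^+ & \text{if } v\in Y \text{ and } (v,\alpha)\in\Y,\\
v^\alpha & \text{if } v\notin X\cup Y,
\end{cases}
\]
and we leave $p(v,\alpha)$ undefined in all other cases.
An edge $e$ of $B$ with ends $v$ and $w$ becomes an edge of $H$ between $p(v,\sigma(v,e))$ and $p(w,\sigma(w,e))$ if both are defined, and is discarded otherwise.
Finally, let $T:=W\cup\{y^-:y\in Y\}$.
Note that $U(M)=X$, and that the cells of $M$ correspond to the vertices of $B$.

\begin{lemma}\label{lem:translate}
The matching $M$ is maximum, and contracting its edges turns the $M$-routes ending in $T$ bijectively into the $\X$--$\Y$ paths of $B$.
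\end{lemma}
\begin{proof}
The trivial routes in $T$ are the vertices of $T\cap X=W$, and these are the trivial $\X$--$\Y$ paths.

Let $Q$ be an augmenting path or a nontrivial route ending in $T$.
Any cell of $Q$ other than the first and the last has the form $\{v^+,v^-\}$, and $v\notin Y$ because $y^-$ has degree one for $y\in Y$.
The edges on which $Q$ enters and leaves this cell therefore have opposite signs at $v$.
So $Q$ contracts to a nontrivial path $P$ in $B$ with no internal vertex in $X\cup Y=V(\X)\cup V(\Y)$.
By the definition of $p$, the path $P$ starts in $\X$, at a vertex outside $W$.
If $Q$ were augmenting, then $P$ would also end in $\X$, contradicting cleanness.
Thus $M$ is maximum.
If $Q$ is a route ending in $T$, then its last edge is $y^+y^-$ for some $y\in Y$.
Then $P$ ends in $\Y$, at the vertex $y\notin W$, and so it is an $\X$--$\Y$ path.

Conversely, let $P$ be a nontrivial $\X$--$\Y$ path, ending in $(y,\beta)\in\Y$.
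We have $(y,\beta)\notin\X$ by cleanness, and $(y,-\beta)\notin\X$ since $y\notin W$.
Hence $y\in Y$.
As $P$ starts outside $W$ and has no internal vertex in $X\cup Y$, none of its edges was discarded.
Inserting the edges of $M$ gives the unique route that contracts to $P$, and this route ends in $y^-\in T$.
\end{proof}

Since routes are unions of cells, two routes ending in $T$ are disjoint if and only if the corresponding $\X$--$\Y$ paths are.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two alternatives exclude each other, as $k$ vertices cannot meet $k+1$ disjoint paths.
Suppose that \ref{it:sep} fails.
Fewer than $k$ vertices cannot meet all of $P_1,\dots,P_k$, so no set of at most $k$ vertices meets every $\X$--$\Y$ path.
By Lemma~\ref{lem:translate} and Theorem~\ref{thm:alternating}, some maximum matching $N$ of $H$ misses $k+1$ vertices of $T$.

Let $Z\subseteq T$ consist of the $k$ endvertices of the routes corresponding to $P_1,\dots,P_k$, and let $X':=X\setminus\{v_1,\dots,v_k\}$.
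Flipping these routes gives a maximum matching $L$ with $U(L)=X'\cup Z$.
Lemma~\ref{lem:exchange}, applied to $L$ and $N$, yields a vertex $u\in T\setminus Z$ and a maximum matching $L'$ with
\[
Z\cup\{u\}\subseteq U(L')\subseteq X'\cup Z\cup\{u\}.
\]
By Lemma~\ref{lem:link} there are disjoint $M$-routes with startvertex set $X$ and endvertex set $U(L')$.
The $k+1$ of them that end in $Z\cup\{u\}$ correspond to disjoint $\X$--$\Y$ paths.
For each $i$, the route starting in $v_i$ is among these, because it contains no other vertex of $X$ and so cannot end in $X'$.
This proves~\ref{it:paths}.
\end{proof}

\section{Polynomial time algorithm}\label{sec:algorithm}

Our proof also recovers the algorithmic form of Theorem~\ref{thm:main} given in \cite[Section~7]{BGGJR}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, a set as in \ref{it:sep} or paths as in \ref{it:paths} can be found in polynomial time.
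\end{corollary}
\begin{proof}
Maximum matchings can be computed in polynomial time~\cite{Edmonds}, so we can test whether a given vertex set is missed by some maximum matching.
By Lemma~\ref{lem:exchange}, a largest such subset of $T$ can be found greedily.
If it has more than $k$ elements, the proof of Theorem~\ref{thm:main} produces the paths by taking symmetric differences.
Otherwise we follow the proof of Theorem~\ref{thm:alternating}.
The endvertices of $M$-routes are exactly the vertices missed by some maximum matching, so we can find $t$ if it exists, and one greedy computation in $H'$ decides which case applies.
Each case makes a single recursive call on a graph with fewer vertices.
\end{proof}

\end{document}
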